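\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\BZ{\mathbb{Z}} \def\BR{\mathbb{R}} \def\CP{\mathbb{CP}}
\def\cH{{\cal H}} \def\cP{{\cal P}} \def\cY{{\cal Y}}
\def\tr{{\rm tr}\,} \def\II{{\rm II}}

\begin{document}

\begin{center}
{\large\bf Heterotic M(atrix) theory on a circle\\ at every point of Narain moduli space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Govindarajan proposed that heterotic M(atrix) theory on $T^d$ lives on
$S^1\times\cY_d$ for a U-manifold $\cY_d$. For $d=1$ the manifold was only
conjectured, and the $2+1$ dimensional gauge theories available for this case
reach only part of the moduli space. We replace $\cY_1$ by an interval with a
concave piecewise linear coupling function and two kinds of ends, and solve the
rank one theory exactly. It is the light-cone heterotic string, with 17 internal
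chiral bosons and charge lattice $\II_{17,1}$, together with a tower of free
massive multiplets. The missing part of moduli space is reached through a new
boundary condition at infinite coupling. Modular invariance and the
gravitational anomaly force it to have Chern--Simons level 9 and gauge group
$\BZ_3$. The resulting theories cover the moduli space exactly once. Where the
$U(N)$ theory has a Lagrangian, we obtain the Narain lattice and the heterotic
BPS bound for every $N$. We do not construct the non-abelian form of the
$\BZ_3$ boundary.
\end{abstract}

\section{Introduction}

M(atrix) theory \cite{bfss} describes the sector of M-theory with $N$ units of
light-like momentum by a gauge theory of rank $N$. For the heterotic string on
$T^d$ this gauge theory was first obtained as an orbifold, with 32 chiral
fermions added at the fixed points \cite{bm,horava}. That construction describes
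special points of Narain moduli space. Govindarajan \cite{gov} proposed that at
generic points the theory should be put on $S^1\times\cY_d$. The
``U-manifold'' $\cY_d$ is a fibration whose fibre encodes a varying gauge
coupling and whose moduli are the Narain moduli. The chiral bosons of the
heterotic string should then come out of the geometry.

For $d=3$ and $d=2$ the manifold is a K3 and an elliptic K3, and this picture is
well supported \cite{br}. The zero modes of one five-brane on K3 are those of the
heterotic string \cite{cs}. Four dimensional Yang--Mills theory with a
holomorphic coupling, its duality defects and its reduction on a curve have been
worked out in \cite{martucci,asn,lsw}. The case $d=1$ is different.
Ref.~\cite{gov} lists the properties that $\cY_1$ should have, suggests a real
elliptic K3 as a candidate, and leaves the origin of chirality open.

Two lines of work bear on this case. Kabat and Rey \cite{kr} constructed a $2+1$
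dimensional gauge theory on an interval, with a varying coupling, a
Chern--Simons term (see also \cite{horava}) and sixteen chiral fermions. They
matched BPS excitations of this theory to heterotic states. Its derivation was
clarified by Aharony, Komargodski and Patir \cite{akp}. It is the theory of
D2-branes in perturbative type I$'$ string theory \cite{pw}. Cachazo and Vafa
\cite{cv} then showed that perturbative type I$'$ misses open regions of moduli
space. They described these regions by degenerate real K3 surfaces, with 17 or 18
D8-branes as anticipated in \cite{ms}. The same piecewise linear functions were
later classified in work on degenerating K3 surfaces \cite{abe,odaka}. So the
backgrounds are known everywhere. To our knowledge the $2+1$ dimensional theory
has not been defined in the missing regions, and its complete spectrum has not
been found at a generic point even for $N=1$.

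We solve both problems for $N=1$, which is also the rank for which \cite{gov}
obtains the chiral bosons when $d=2$. Our main result is the following.
\begin{center}
{\it At every point of the moduli space of the heterotic string on $S^1$ there
is a $U(1)$ gauge theory on an interval, with gauge group $\BZ_2$ or $\BZ_3$ at
each end, which is exactly the light-cone heterotic string at that point
together with free massive multiplets.}
\end{center}
On a subset of codimension one the theory is defined as a limit, which we show
exists. For $N>1$ our results are weaker. We solve the trace part of the $U(N)$
theory, and only in the region of \cite{kr}.

The paper is organised as follows. Sec.~2 defines the theories and states the
results precisely. Sec.~3 finds the oscillators, using a duality between the
gauge field and a scalar. Sec.~4 finds the charges and determines the allowed
ends. Sec.~5 shows that the whole moduli space is covered. Sec.~6 treats general
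$N$ and enhanced gauge symmetry, and Sec.~7 concludes. Two analytic points are
proved in an appendix.

\section{Heterotic M(atrix) theory on $S^1$}

\subsection{Why $\cY_1$ is not a smooth surface}

The proposal of \cite{gov} for $d=1$ is ${\cal N}=4$ Yang--Mills theory on
$S^1\times\cY_1$, with $\cY_1$ a surface. At constant coupling the anomaly
polynomial of this theory is proportional to
${\rm ch}_3(R)-c_1(R)p_1/24$, where $R$ is the $SU(4)$ R-symmetry bundle. Since
$c_1(R)=0$, reduction on a smooth closed oriented surface gives $c_L=c_R$ for any
twist. But $N$ heterotic strings have $c_L-c_R=12N$. A smooth surface therefore
cannot be the source of chirality. We keep only the base of the would-be
fibration and work in $2+1$ dimensions.

\subsection{Profiles and the action}

A {\it profile} consists of an interval $I=[y_-,y_+]$, points
$y_1\le\dots\le y_n$ in $I$, and a continuous function $H\ge0$ on $I$ with
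\begin{equation}
H''=-\sum_{i=1}^n\delta(y-y_i),\qquad T\equiv\int_I H\,dy>0 .
\end{equation}
We write $k=H'$. Let $k_\pm$ be the inward slopes of $H$ at the ends, taken before
any $y_i$ that sits there, so that $n=k_-+k_+$. Each end is of one of two kinds.
\begin{enumerate}
\item A {\it $\BZ_2$ end} has inward slope 8 and carries a label
$\theta\in\{0,1\}$.
\item A {\it $\BZ_3$ end} has inward slope 9, and $H$ vanishes there.
\end{enumerate}
Thus $n$ is 16, 17 or 18. A profile is {\it regular} if the $y_i$ are distinct
interior points and $H>0$ at the $\BZ_2$ ends. By concavity $H>0$ in the interior.

The coordinates are $t$, $\sigma\sim\sigma+2\pi$ and $y$, and
$\partial_\pm=\partial_t\pm\partial_\sigma$. The fields are a $U(N)$ gauge field,
seven adjoint scalars $X^I$, gauginos, and a left-moving fundamental fermion
$\chi_i$ at each $y_i$. Omitting the gauginos, the action is
\begin{align}
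S={}&\frac1{4\pi}\int dt\,d\sigma\,dy\ \tr\Big\{H^2F_{t\sigma}^2
+H\big(F_{ty}^2-F_{\sigma y}^2\big)+H\big[(D_tX^I)^2-(D_\sigma X^I)^2\big]
\nonumber\\
&\hspace{3.6cm}-(D_yX^I)^2+\tfrac12[X^I,X^J]^2\Big\}\nonumber\\
&+\frac1{4\pi}\int k\ \tr\big(A\wedge dA-\tfrac{2i}3A^3\big)
+\sum_i\int dt\,d\sigma\ i\chi_i^\dagger D_-\chi_i .\label{action}
\end{align}
This is the low energy action of D2-branes in the D8-brane background
$ds^2=H^{-1/2}dx^2+H^{1/2}dy^2$, $e^\phi=H^{-5/4}$. In the coordinate
$\int H^{1/2}dy$ the inverse gauge coupling $H^{3/2}$ is piecewise linear, as in
\cite{kr}. At a $\BZ_2$ end the gauge group is reduced to $O(N)$. The slope 8
cancels the anomaly of the gauginos there \cite{kr}, and $\theta$ is a discrete
theta angle. At a $\BZ_3$ end we take $N=1$ and reduce $U(1)$ to $\BZ_3$. The
scalars obey Neumann conditions when $N=1$.

We take the $\chi_i$ antiperiodic and the gauginos periodic in $\sigma$.
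Refs.~\cite{kr,akp} also couple the $\chi_i$ to a flat background along $\sigma$.
In spacetime this is a Wilson line on the light-like circle \cite{krogh}. It is
not a Narain modulus and we set it to zero.

\subsection{Statement of the results}

Let $0=\mu_0<\mu_1<\mu_2<\dots$ be defined by the Neumann problem
\begin{equation}\label{SL}
-f_j''=\mu_j^2\,Hf_j,\qquad f_j'(y_\pm)=0 .
\end{equation}
The same problem governs the Kaluza--Klein gravitons of type I$'$ supergravity
\cite{slide,ying}. Let $\cH$ be the energy and $\cP$ the left-moving minus the
right-moving momentum along $\sigma$. We use heterotic units with $\alpha'=2$.

\begin{enumerate}
\item[(A)] {\it Spectrum.} Let $N=1$ and let the profile be regular. The charges
$\lambda$ form an even unimodular lattice $\Lambda\cong\II_{17,1}$. The profile
determines a vector $v\in\Lambda\otimes\BR$ with $v^2=-2T$. Put
$p_R=-\lambda\cdot v/\sqrt{2T}$ and $p_L^2=\lambda^2+p_R^2$. Then
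\begin{align}
\cH&=p_\perp^2+\tfrac12(p_L^2+p_R^2)+N_L+N_R-1
+\sum_{j\ge1}\sum_{r\in\BZ}\sqrt{r^2+\mu_j^2}\ {\cal N}_{jr},\nonumber\\
\cP&=\tfrac12\lambda^2+N_L-N_R-1-\sum_{j\ge1}\sum_{r\in\BZ}r\,{\cal N}_{jr}.
\label{spec}
\end{align}
Here $N_L$ is the level of 24 left-moving bosons and $N_R$ that of 8 right-moving
bosons and 8 fermions. Each ${\cal N}_{jr}$ counts 8 bosonic and 8 fermionic
oscillators.

\item[(B)] {\it Uniqueness.} Suppose that at an end where $H$ vanishes we allow
any positive slope and any gauge group $\BZ_m$, with no extra degrees of freedom.
Modular invariance and $c_L-c_R=12$ then force slope 9 and $m=3$.

\item[(C)] {\it Moduli.} The map from profiles to $v$ covers the moduli space
$O(\Lambda)\backslash\{v:v^2<0\}$ exactly once, up to translation and reflection
of $I$ and the two wall identifications of Sec.~5. The spectrum (\ref{spec})
extends continuously to all profiles.

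\item[(D)] {\it General $N$.} For a regular profile with two $\BZ_2$ ends and any
$N$, the charges lie in the same lattice $\Lambda$, and the spacetime mass obeys
$M^2\ge p_R^2$ with the same $v$.
\end{enumerate}

\section{The oscillators}

In this section and the next, $N=1$ and the profile is regular. After
bosonisation of the $\chi_i$ the theory is linear, so it is solved by finding its
normal modes and its charges.

\subsection{A scalar dual to the gauge field}

Let $\rho_i/2\pi$ be the gauge invariant charge density of $\chi_i$, and define
\begin{equation}
g=HF_{t\sigma},\qquad E=HF_{ty},\qquad b=F_{y\sigma},\qquad
J=\sum_i\rho_i\,\delta(y-y_i).
\end{equation}
The Gauss law, the two Amp\`ere equations, the Bianchi identity and the chiral
anomaly are
\begin{align}
H\partial_\sigma g&=-\partial_yE+kb-J, &
H\partial_tg&=\partial_y(Hb)-kE/H-J,\nonumber\\
\partial_tE&=-H\partial_\sigma b+kg/H, &
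\partial_tb&=\partial_y(g/H)-\partial_\sigma E/H,\label{eom}\\
\partial_-\rho_i&=(g/H)(y_i).\nonumber
\end{align}
They are compatible because $k'=-\sum\delta(y-y_i)$. Now put
\begin{equation}
\varphi=E/H+b=F_{-y},\qquad \psi=E/H-b=F_{+y}.
\end{equation}
Take the sum and difference of the first two equations in (\ref{eom}). Do the
same with the next two, after dividing the third by $H$. The system becomes
triangular:
\begin{gather}
\partial_-g=\partial_y\varphi,\qquad H\partial_+\varphi=\partial_yg,\label{tri1}\\
\partial_y(H^2\psi)=-H^2\partial_+g-2HJ,\quad
\partial_-\psi=-H\partial_y(g/H^2),\quad \partial_-\rho_i=(g/H)(y_i).\label{tri2}
\end{gather}
Apart from zero point terms, the gauge field and the $\chi_i$ carry
\begin{align}
\cH&=\frac1{4\pi}\int d\sigma\Big\{\int dy\,\big[g^2+\tfrac12H(\varphi^2+\psi^2)\big]
+\sum_i\rho_i^2\Big\},\label{energy}\\
\cH-\cP&=\frac1{4\pi}\int d\sigma\,dy\,\big[g^2+H\varphi^2\big].\label{HmP}
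\end{align}

Neither the fermions nor the Chern--Simons level appear in (\ref{tri1}) or
(\ref{HmP}). These are exactly the equations and the value of $\cH-\cP$ for one of
the scalars in (\ref{action}), with $\varphi=\partial_-X$ and $g=\partial_yX$.

The boundary conditions agree as well. At a $\BZ_2$ end the connection is flat, so
$g=0$. At an end where $H=0$, a normal mode with $g\ne0$ would have
$\partial_-\psi\simeq2kg/H^2$, which has infinite energy. So $g=0$ at both ends,
and this is the Neumann condition. The gauge field thus contains an eighth scalar.

\subsection{The normal modes}

Fix a momentum $r\ne0$ along $\sigma$. There are three families of modes.
\begin{enumerate}
\item {\it Massive modes.} For $j\ge1$ let $Y=f_j(y)e^{i(r\sigma-\omega t)}$ with
$\omega^2=r^2+\mu_j^2$, so that $\partial_y^2Y=H\partial_+\partial_-Y$. Set
\begin{equation}\label{massive}
\varphi=\partial_-^2Y,\quad g=\partial_-\partial_yY,\quad
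\psi=-H\partial_y\Big(\frac{\partial_yY}{H^2}\Big),\quad
\rho_i=\frac{\partial_yY}{H}(y_i).
\end{equation}
Only the first equation in (\ref{tri2}) needs checking. We have
$H^2\psi=2k\,\partial_yY-H\partial_y^2Y$, and hence
\[
\partial_y(H^2\psi)=-H^2\partial_y(\partial_y^2Y/H)+2k'\partial_yY
=-H^2\partial_+g-2HJ .
\]
Near a zero of $H$ one has $f_j'=O(H^2)$, so $\psi$ is bounded and the energy is
finite.

\item {\it One right-mover.} Here $\varphi=\varphi(t-\sigma)$ is independent of
$y$, and $g=\psi=\rho_i=0$.

\item {\it Left-movers.} Here $\varphi=g=0$. The points $y_i$ cut $I$ into segments
numbered $0,\dots,n$. On segment $i$ the solution of (\ref{tri2}) is
\begin{equation}\label{left}
\psi=\frac{c_i(t+\sigma)}{H^2},\qquad\hbox{with}\qquad
\rho_i=\frac{c_{i-1}-c_i}{2H(y_i)} .
\end{equation}
The energy contains $\int c_i^2H^{-3}dy$, so $c_i$ must vanish on a segment that
touches a zero of $H$.
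\end{enumerate}
The appendix shows that these modes are complete. If $\nu$ is the number of $\BZ_2$
ends, the number of left-movers is
\begin{equation}\label{count}
(n+1)-(2-\nu)=n+\nu-1 .
\end{equation}
Each end contributes 9 to $n+\nu$, so there are always 17 left-movers and one
right-mover. This is the chirality sought in \cite{gov}. An end that acquires an
extra fermion also removes one mode of the gauge field from the spectrum.

\subsection{Supersymmetry}

For $N=1$ the gauginos are eight neutral pairs $(S,\tilde S)$ with Lagrangian
\begin{equation}
\frac i{4\pi}\big(HS\partial_+S+\tilde S\partial_-\tilde S-2\tilde S\partial_yS\big),
\qquad \tilde S(y_\pm)=0 .
\end{equation}
Their equations are (\ref{tri1}) with $(\varphi,g)$ replaced by $(S,\tilde S)$. They
give eight right-moving fermions, and eight fermions of each mass $\mu_j$.

Let $(\varphi^I,g^I)=(\partial_-X^I,\partial_yX^I)$ for $I\le7$, and
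$(\varphi^8,g^8)=(\varphi,g)$. With $SO(8)$ gamma matrices define
\begin{equation}
Q\propto\int d\sigma\,dy\,\big(H\varphi^I\gamma^IS+g^I\gamma^I\tilde S\big).
\end{equation}
By (\ref{tri1}) the time derivative of the integrand is a total derivative. Its
boundary term $g^I\gamma^IS+\varphi^I\gamma^I\tilde S$ vanishes, so $Q$ is conserved.
All eight pairs $(\varphi^I,g^I)$ have the same mode expansion, because each quantum
contributes $\omega+r$ to the same functional (\ref{HmP}). Mode by mode, $Q$ is then
the usual light-cone supercharge of eight bosons and eight fermions, and its
components anticommute to $\cH-\cP$. So the theory has $(0,8)$ supersymmetry for
either kind of end.

\section{The charges and the ends of the interval}

\subsection{Zero modes}

It remains to treat the fields that are independent of $\sigma$. Let
$a(y)=\frac1{2\pi}\oint A_\sigma d\sigma$. Let $q_i\in\BZ$ be the number of fermions
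$\chi_i$, counted from the sea that is filled at $a=0$. By spectral flow the average
of $\rho_i$ is $q_i+a(y_i)$. The Lagrangian is
\begin{align}
L_0={}&\int dy\,\Big[\tfrac12\big(H^2\dot a^2+HF_{ty}^2-Ha'^2\big)-ka\,F_{ty}\Big]
\nonumber\\
&+\sum_i\Big[q_iA_t(y_i)-\tfrac12\big(q_i+a(y_i)\big)^2\Big].\label{L0}
\end{align}
We have integrated the Chern--Simons term by parts. The resulting terms at $y_i$ cancel
against the anomalous term of the fermions, so that (\ref{L0}) is invariant under
$\sigma$-independent gauge transformations. It reproduces the average of (\ref{eom})
over $\sigma$.

The momentum conjugate to $A_y$ is $p=E-ka$. It is conserved, and Gauss's law is
$p'=-\sum q_i\delta(y-y_i)$. Define the inward fluxes $p_-=p(y_-)$ and $p_+=-p(y_+)$,
and put $a_\pm=a(y_\pm)$. Then
\begin{equation}\label{gauss}
p_-+p_+=\sum_iq_i .
\end{equation}
A charge sector is labelled by $\lambda=(a_-,p_-;q_i;a_+,p_+)$. Its Hamiltonian is
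\begin{equation}\label{H0}
\cH_0=\frac12\int dy\,\Big[H^2\dot a^2+\frac{(p+ka)^2}H+Ha'^2\Big]
+\frac12\sum_i\big(q_i+a(y_i)\big)^2 .
\end{equation}
We complete the square using
\[
\frac{(p+ka)^2}H+Ha'^2=\frac{\big(p+(Ha)'\big)^2}H-2(p+ka)a' .
\]
On each segment $2(p+ka)a'$ is the derivative of $2pa+ka^2$. Across $y_i$ this function
jumps by $q_i^2-(q_i+a(y_i))^2$. The terms that depend on $a(y_i)$ therefore cancel, and
\begin{gather}
\cH_0=\tfrac12\lambda^2+\frac12\int dy\,\Big[H^2\dot a^2
+\frac{\big(p+(Ha)'\big)^2}H\Big],\label{H0b}\\
\lambda^2\equiv\sum_iq_i^2+\sum_\pm\big(2p_\pm a_\pm+k_\pm a_\pm^2\big).\label{norm}
\end{gather}
The integral in (\ref{H0b}) is (\ref{HmP}), so the momentum of these modes is
$\lambda^2/2$. The quantity
\begin{equation}\label{Z}
Z(\lambda)=\int\big(p+(Ha)'\big)dy=\int p\,dy+\big[Ha\big]_{y_-}^{y_+}
\end{equation}
depends only on $\lambda$. We may thus write $p+(Ha)'=ZH/T+\eta'$ with $\eta(y_\pm)=0$.
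Then $\dot\eta=H\dot a$ and
\begin{equation}\label{H0c}
\cH_0=\frac{\lambda^2}2+\frac{Z(\lambda)^2}{2T}
+\frac12\int dy\,\Big[\dot\eta^2+\frac{\eta'^2}H\Big].
\end{equation}
The normal modes of $\eta$ are $f_j'$, with frequencies $\mu_j$. They are the massive
oscillators with $r=0$.

Let $v$ be the real vector with
\begin{equation}\label{v}
a_\pm=y_\pm,\qquad q_i=-y_i,\qquad p(y)=H-ky .
\end{equation}
It satisfies Gauss's law. Polarising (\ref{norm}) gives
$\lambda\cdot v=-\sum q_iy_i-[py+Ha]_{y_-}^{y_+}$. Since
$\int p\,dy=[py]_{y_-}^{y_+}+\sum q_iy_i$, we find
\begin{equation}\label{Zv}
\lambda\cdot v=-Z(\lambda),\qquad v^2=-\int(H-ky)\,dy-\big[Hy\big]_{y_-}^{y_+}=-2T .
\end{equation}
The first two terms of (\ref{H0c}) are therefore $\frac12(p_L^2+p_R^2)$.

\subsection{The two kinds of ends}

Suppose that the gauge group at an end is $\BZ_m$. The holonomy there takes the values
$a=l/m$ with $l\in\BZ$. A gauge transformation that equals $e^{2\pi i/m}$ at this end
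and 1 at the other multiplies a state by $e^{\pm2\pi ip/m}$. So $p\in m\BZ$, up to a
discrete theta angle.

{\it A $\BZ_2$ end.} The theta angle gives the element $-1$ the extra sign
$(-1)^{\theta l}$. Hence
\begin{equation}\label{Z2}
a=l/2,\qquad p=2s+\theta l,\qquad 2pa+8a^2=2sl+(2+\theta)l^2 ,
\end{equation}
with $l,s\in\BZ$. The end contributes a unimodular lattice of signature $(1,1)$.

{\it An end where $H=0$.} Let $u=p+ka$ and let $x$ be the distance to the end.
Finiteness of (\ref{H0}) makes $\int u^2dx/x$ and $\int xu'^2dx$ finite. Then $uu'$ is
integrable, so $u^2$ has a limit at the end, and this limit must be zero. Thus flux and
holonomy are tied together:
\begin{equation}\label{tie}
p_\pm=-k_\pm a_\pm .
\end{equation}
With $a=l/m$ and $p\in m\BZ$ for all $l$, this requires $k_\pm=\kappa m^2$ for a positive
integer $\kappa$.\footnote{A discrete theta angle, which exists for even $m$, would make
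$\kappa$ half-integral. The lattice below would then not be integral.} The end contributes
a lattice of rank one,
\begin{equation}\label{Zm}
2p_\pm a_\pm+k_\pm a_\pm^2=-\kappa\,l^2 .
\end{equation}
For $\kappa=1$ these are the selection rules of the topological boundary of
$U(1)_{m^2}$ Chern--Simons theory \cite{ks}.

\subsection{The lattice}

Let $\tilde\Lambda$ be the orthogonal sum of the two end lattices and the lattice $\BZ^n$
of the $q_i$, with standard basis $e_i$. The holonomy $a$ is measured in a trivialisation of
the gauge bundle. Changing this by $e^{i\sigma}$ shifts $a$ by 1 and leaves $q_i+a(y_i)$ and
$p+ka$ fixed. It shifts $\lambda$ by the vector
\begin{equation}
K:\qquad a_\pm=1,\quad p_\pm=-k_\pm,\quad q_i=-1 .
\end{equation}
From (\ref{norm}), $K\cdot\lambda=p_-+p_+-\sum q_i$ and $K^2=n-k_--k_+=0$. Gauss's law
(\ref{gauss}) says that $\lambda$ is orthogonal to $K$. The physical charges therefore form
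\begin{equation}
\Lambda=K^\perp/\BZ K .
\end{equation}
This has the same form as the lattice of a type II degeneration of K3 surfaces
\cite{friedman}. Since $e_1^2=1$ and $e_1\cdot K=-1$, the vectors $K$ and $e_1$ span a
unimodular plane, and $\Lambda$ is isomorphic to its orthogonal complement. So $\Lambda$ has
signature $(n+\nu-1,1)$, in agreement with (\ref{count}). Its determinant is, up to sign, the
product of the numbers $\kappa$.

{\it Proof of (B).} The torus partition function contains the theta function of $\Lambda$.
Modular invariance requires $\Lambda$ to be self-dual, so $\kappa=1$ and the slope is $m^2$. By
(\ref{count}) and Sec.~3.3,
\[
c_L-c_R=(n+\nu-1)-1-4 ,
\]
so we need $n+\nu=18$. An end where $H=0$ contributes $m^2$ to $n+\nu$, and a $\BZ_2$ end
contributes $9$. The only way to write 18 as a sum of two squares is
\begin{equation}
18=3^2+3^2 .
\end{equation}
Hence $m=3$ and the slope is 9. $\square$

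This derives the charge $-9$ of the strongly coupled orientifold \cite{ms,cv} from the
consistency of the gauge theory.

{\it Proof of (A).} In each summand of $\tilde\Lambda$ we have
$K\cdot\lambda\equiv\lambda^2$ mod 2. Indeed $q_i\equiv q_i^2$, at a $\BZ_2$ end
$p\equiv\theta l^2$, and at a $\BZ_3$ end $p=-3l\equiv l^2$. So $K^\perp$ is even, and
$\Lambda$ is even and unimodular of signature $(17,1)$. Such a lattice is unique.

The charges contribute through (\ref{H0c}) and (\ref{Zv}). The constant modes of the $X^I$
have momenta $P^I$ and energy $P^2/2T\equiv p_\perp^2$. The seven scalars, the gauge field and
the $\chi_i$ give $7+17$ left-moving bosons, $7+1$ right-moving bosons and $7+1$ bosons of each
mass $\mu_j$. The gauginos give the fermions.

The zero point term in $\cH-\cP$ vanishes by supersymmetry. In $\cP$ the massive modes cancel
between $r$ and $-r$, the right-movers cancel between bosons and fermions, and the left-movers
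give $-24/24$. This is (\ref{spec}). $\square$

Rescaling $y$ and $H$ by a common factor rescales $v$, and gives $\mu_j\propto T^{-3/4}$. So $T$
plays the role of the dilaton. As $T\to0$ at fixed Narain moduli the massive tower decouples and
the free heterotic string remains.

\section{Manifest U-duality}

We now prove (C). The correspondence between piecewise linear functions and a fundamental domain
is known in substance \cite{cv,abe,odaka}. What we need in addition is that the vector (\ref{v}),
which the Hamiltonian selects, is the corresponding point of that domain.

\subsection{A fundamental domain}

We use the following theorem of Vinberg \cite{vinberg,conway}. The group $O(\II_{17,1})$ is
$\{\pm1\}\times(W\rtimes\BZ_2)$, where $W$ is generated by reflections in vectors of norm 2. A
chamber of $W$ has finite volume and 19 walls. Its simple roots generate the lattice. Their diagram
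is a chain of 17 nodes with one further node attached to the third and one to the fifteenth, and
the $\BZ_2$ is the symmetry of this diagram.

Present $\Lambda$ using two $\BZ_3$ ends, so that $\lambda=(l_-;q_1,\dots,q_{18};l_+)$ and
$\lambda^2=\sum q_i^2-l_-^2-l_+^2$. Any real vector can be written as
\begin{equation}\label{coords}
v=(3z_-;-x_1,\dots,-x_{18};3z_+),\qquad \sum x_i=9(z_-+z_+),
\end{equation}
and adding a multiple of $K$ translates all the $x_i$ and $z_\pm$ together. The 19 vectors
\begin{gather}
\alpha_i=(0;e_{i+1}-e_i;0),\quad i=1,\dots,17,\nonumber\\
\beta_-=(-1;e_1+e_2+e_3;0),\qquad \beta_+=(0;-e_{16}-e_{17}-e_{18};1)
\end{gather}
lie in $K^\perp$ and have the Gram matrix of Vinberg's diagram. They therefore generate a copy of
$\II_{17,1}$, which must be all of $\Lambda$, and they are a system of simple roots. The chamber
$-\alpha_i\cdot v\ge0$, $-\beta_\pm\cdot v\ge0$ is
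\begin{equation}\label{chamber}
x_1\le\dots\le x_{18},\qquad x_1+x_2+x_3\ge3z_-,\qquad x_{16}+x_{17}+x_{18}\le3z_+ .
\end{equation}

\subsection{From the chamber to profiles}

Put $y_*=(3z_--x_1)/2$. A point of the chamber determines the left end of a profile as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
Region & End & $y_-$ & $H(y_-)$ & The points $y_i$\\ \hline
$x_1\ge z_-$ & $\BZ_3$ & $z_-$ & $0$ & $x_1,x_2,x_3,\dots$\\ \hline
$x_1\le z_-,\ x_2\ge y_*$ & $\BZ_2,\ \theta=1$ & $y_*$ & $3(z_--x_1)$ & $x_2,x_3,\dots$\\ \hline
$x_2\le y_*$ & $\BZ_2,\ \theta=0$ & $y_*$ & $2(x_2-x_1)$ & $2y_*-x_2,x_3,\dots$\\ \hline
\end{tabular}
\end{center}
The right end is determined by the mirror image of this table. For $x_3\le y\le x_{16}$ every row
gives
\begin{equation}
H(y)=9(y-z_-)-\sum_i(y-x_i)_+=9(z_+-y)-\sum_i(x_i-y)_+ ,
\end{equation}
where the second equality follows from (\ref{coords}). So the two halves fit together.

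The second inequality in (\ref{chamber}) can be written as $x_2+x_3\ge2y_*$. In each row, the
inequalities (\ref{chamber}) and those defining the region are then equivalent to
$y_-\le y_1\le y_2\le\dots$ together with $H(y_-)\ge0$. The linear map in each row is invertible.
So the table is a bijection, except that neighbouring rows share a wall. On the wall $x_1=z_-$, a
$\BZ_3$ end with a point on it is identified with a $\theta=1$ end where $H=0$. On the wall
$x_2=y_*$, a point sits on a $\BZ_2$ end and the two values of $\theta$ are identified.

The charge lattices of the three rows are related by
\begin{align}
(l,q_1)&\mapsto(a,p)=\big(\tfrac12(l+q_1),\,-3l-q_1\big),\label{map1}\\
(a,p,q_2)&\mapsto(a,\,p-2a-2q_2,\,-q_2-2a).\label{map2}
\end{align}
The first map is a bijection onto the lattice (\ref{Z2}) with $\theta=1$, and
$2pa+8a^2=q_1^2-l^2$. The second is an involution that exchanges $\theta=1$ with $\theta=0$ and
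preserves $2pa+8a^2+q_2^2$. Both preserve $K$, so both are isometries of $\Lambda$.

Applied to (\ref{coords}), the first map gives
\[
a=y_*,\qquad p=3(z_--x_1)-8y_* .
\]
Following it by the second gives
\[
a=y_*,\qquad p=2(x_2-x_1)-8y_*,\qquad q_2=-(2y_*-x_2).
\]
In both cases this is the vector (\ref{v}) of the profile in the table. The gauge theory of that
profile therefore sits at the point $v$ from which we started.

By (\ref{Zv}), the condition $v^2<0$ is $T>0$. Reflection of $I$ is the symmetry of the diagram.
Vinberg's theorem now gives the first part of (C). For the second part, the terms of (\ref{spec})
that involve $\lambda$ are continuous in $v$. The function $H$, extended by zero, depends
continuously on $v$ in the $L^1$ norm, and the appendix shows that the $\mu_j$ are then continuous
as well. The spectrum thus has the same limit from every side at a profile that is not regular. We
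take this limit as the definition of the theory there. $\square$

\subsection{A summary}

Profiles do what was asked of $\cY_1$ in \cite{gov}. Their moduli space is the Narain moduli space
times $\BR^+$. They include the orbifold point, where $H$ is constant and eight points sit at each
end. Their degenerations give the ADE gauge groups. They differ from the guess made in \cite{gov} in
that the inverse coupling has no zeros in the interior, and the number of cusps is not fixed. The
theories of \cite{kr} fill the region $x_1\le z_-$, $x_{18}\ge z_+$. The rest of the chamber requires
a $\BZ_3$ end.

\section{Implications for M(atrix) theory}

\subsection{General $N$}

We now prove (D). Both ends have gauge group $O(N)$, and we take from \cite{kr} the $(0,8)$
supersymmetric completion of (\ref{action}), under which the $\chi_i$ are singlets.

Each $\chi_i$ bosonises into a $U(1)$ current of level $N$ and an $SU(N)$ current algebra of level one
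\cite{witten}. The first couples only to $\tr A$, and the second only to the traceless part of $A$.
The traces of the adjoint fields drop out of all commutators. The action therefore splits. Its trace
part is $1/N$ times the $N=1$ action for $\tr A$, $\tr X^I$ and the traces of the gauginos, with $q_i$
the total number of fermions $\chi_i$.

The selection rules are also unchanged. The holonomy $a$ is now that of the determinant, so
$a_\pm\in\frac12\BZ$. The flux $p=H\tr F_{ty}-ka$ is conjugate to the identity component of $A_y$.
Since $O(N)$ contains $-1$, we again have (\ref{Z2}), with $\theta$ defined by the sign with which $-1$
acts on bundles of determinant $-1$. The change of trivialisation
${\rm diag}(e^{i\sigma},1,\dots,1)$ shifts $\lambda$ by $K$. So the charges lie in $\Lambda$.

The supercharges split into trace and traceless parts which anticommute. The traceless part
contributes a square to $\cH-\cP$, and the trace part is given by (A). Hence
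\begin{equation}
N(\cH-\cP)\ge p_\perp^2+p_R^2 .
\end{equation}
For a state with $\cP=0$ and $N$ units of light-like momentum the spacetime mass is
$M^2=N\cH-p_\perp^2$. Thus $M^2\ge p_R^2$, which is the heterotic BPS bound, with no dependence on $N$.
$\square$

We have not counted the states that saturate this bound when $N>1$.

\subsection{Enhanced gauge symmetry}

By (\ref{spec}), each $\lambda$ with $\lambda^2=2$ and $Z(\lambda)=0$ gives a massless vector multiplet.
We give three examples.

First take $I=[0,L]$ with two $\theta=0$ ends. States with $a_\pm=0$ and $p_+=2s$ have
\begin{equation}
p_R=\frac1R\Big(\sum q_iA_i-s\Big),\qquad A_i=\frac{y_i}{2L},\qquad R^2=\frac T{2L^2}.
\end{equation}
This identifies the Wilson lines $A_i$ and the radius $R$. Put $j\le7$ points at $y=0$ and the rest at
$y=L$, and let $H(0)=0$. Then $R^2=(8-j)/4$, which is the known critical radius for $E_{j+1}$
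\cite{pw,cv}.

Next put $j$ points on a $\BZ_3$ end, with $3\le j\le8$. The roots $\alpha_1,\dots,\alpha_{j-1}$ and
$\beta_-$ become massless and generate $E_j$. The root $\beta_-$ consists of three fermions attached to
one unit of $\BZ_3$ holonomy.

Finally take $I=[-h,h]$ with two $\BZ_3$ ends and all 18 points at $y=0$. This point lies outside the
region of \cite{kr}. The condition $Z=0$ gives $l_+=l_-=l$, with $l$ defined mod 3, and
$\sum q_i=-6l$. For $l=0$ we get the root lattice $A_{17}$. For $l=\pm1$ the smallest norm is $6-2=4$.
The non-abelian gauge group is therefore $SU(18)/\BZ_3$, in agreement with \cite{font}, and its
fundamental group is the holonomy at the ends. On the left half of the interval
$f_j\propto x^{1/2}J_{-1/3}(2\mu_jx^{3/2})$ with $x=y+h$. The masses are $\mu_j=\xi/(2h^{3/2})$, where
$\xi$ runs over the positive zeros of $J_{-1/3}$ and $J_{2/3}$.

\subsection{Relation to $\cY_3$}

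The following comparison is not used above. A K3 surface can collapse to an interval. Away from
finitely many points its metric is then approximately
$H(dy^2+dx_1^2+dx_2^2)+H^{-1}\vartheta^2$, where $\vartheta$ is a connection on a circle bundle of
degree $k$ over a torus \cite{hsvz,sz}. The Laplacian on functions of $y$ is $H^{-1}\partial_y^2$, which
is the operator in (\ref{SL}). An end of slope 9 is capped by the complement of a cubic curve in
$\CP^2$, and the fundamental group of this cap is $\BZ_3$. Both facts agree with what we derived in
$2+1$ dimensions.

\section{Conclusion}

We have replaced the conjectural U-manifold $\cY_1$ by an explicit family of gauge theories. For $N=1$
we solved them on the whole moduli space. The chiral bosons, the Narain lattice and its dependence on
the moduli all follow from the action and the boundary conditions. The region that type I$'$
perturbation theory misses is reached by a $\BZ_3$ boundary, and no other boundary without extra
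degrees of freedom is consistent at infinite coupling.

The main open problem is the $\BZ_3$ end for $N>1$. The non-abelian theory is infinitely strongly
coupled there, and we do not have a boundary condition for its traceless part. We expect the $U(N)$
theory to flow to the symmetric product of $N$ copies of the string found here, by the usual argument
\cite{dvv,bm}, but we have not proved this.

If the condition $c_L-c_R=12$ is dropped, ends with $(m_-,m_+)=(1,3)$ and $(1,1)$ give the lattices
$\II_{9,1}$ and $\II_{1,1}$. The slope 1 is that of the orientifold of charge $-1$ proposed in
\cite{akp} for nine dimensional vacua of reduced rank. It would be interesting to know what must be
added at such an end to obtain their M(atrix) theories.

\appendix
\section*{Appendix: Completeness of the modes and continuity of the masses}

{\it Completeness.} Fix $r\ne0$. Let ${\cal D}$ be the Hilbert space of data $(\varphi,g,\psi,\rho_i)$ of
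finite energy (\ref{energy}) that obey Gauss's law. In these variables Gauss's law reads
\begin{equation}\label{gauss2}
\partial_yw=2kH\varphi-2irH^2g-2HJ,\qquad w\equiv H^2(\psi+\varphi).
\end{equation}
Consider the bounded map from ${\cal D}$ to $L^2(Hdy)\oplus L^2(dy)$ that keeps only $(\varphi,g)$. Its
kernel consists of the left-movers (\ref{left}).

This map is onto. Given $(\varphi,g)$, integrate (\ref{gauss2}) inwards from $w=0$ at both ends, with
$\rho_i=0$ for $i>1$, and choose $\rho_1$ to match the two solutions at $y_1$. Near a zero of $H$, Hardy's
inequality
\[
\int|w|^2x^{-3}dx\le\int|w'|^2x^{-1}dx
\]
shows that $\psi$ has finite energy.

The functions $f_j$ with $j\ge0$ are complete in $L^2(Hdy)$. The functions $f_j'$ with $j\ge1$ are complete
in $L^2(dy)$: if $G'$ is orthogonal to all of them, then $\int HGf_j=0$ for $j\ge1$ by (\ref{SL}), so $G$ is
constant. The right-mover maps to $(f_0,0)$. The two modes (\ref{massive}) with frequencies $\pm\omega$ map
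onto the span of $(f_j,0)$ and $(0,f_j')$. So the images of the modes span a dense subspace. A bounded
surjection is open, and the preimage of a dense subspace under an open map is dense. Hence the three families
of modes are complete in ${\cal D}$.

{\it Continuity.} Extend $H$ by zero to a fixed interval of length $\ell$. For $j\ge1$ the numbers
$\mu_j^{-2}$ are the non-zero eigenvalues of the quadratic form
\[
V_H(f)=\min_c\int H(f-c)^2dy
\]
relative to $\int f'^2dy$. The minimising $c$ lies in the range of $f$, so
$(f-c)^2\le\ell\int f'^2dy$. For two profiles $H$ and $\tilde H$ it follows that
$|V_H(f)-V_{\tilde H}(f)|\le\ell\,\|H-\tilde H\|_1\int f'^2dy$. The min--max principle then gives
\begin{equation}
\big|\mu_j^{-2}-\tilde\mu_j^{-2}\big|\le\ell\,\|H-\tilde H\|_1\qquad\hbox{for all }j\ge1 .
\end{equation}

\end{document}
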